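\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\df}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{Distributions of Posterior Quantiles without Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the distributions of posterior quantiles that an experiment can induce when every posterior must have unique quantiles. This solves an open problem of Kolotilin and Wolitzky (2024), for every prior and for the joint distribution of any collection of quantiles. With finitely many quantiles, implementability amounts to one inequality for each interval of states, and unique implementability amounts to an explicit subfamily of these inequalities being strict. With infinitely many quantiles, strictness can be insufficient, and the exact criterion is a Borel--Cantelli condition. We also find the closure of the uniquely implementable set, and show that a designer with a continuous objective has an optimal experiment without ties only if she attains her first best.

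\medskip
\noindent\emph{JEL Classification:} C61, D72, D82
\end{abstract}

\maketitle

\section{Introduction}

Which distributions of posterior quantiles can an experiment induce? The answer determines which self-assessments are consistent with Bayes' rule \citep{BD}, which legislatures a gerrymanderer can create \citep{FH,YZ}, and which actions a sender can obtain from a receiver with absolute loss. For a single quantile, \citet{YZ} and \citet{KW} show that the implementable distributions are those between two bounds, $\ul H$ and $\ol H$. \citeauthor{KW} implement all of them with one experiment, quantile matching, by varying the selection from each posterior's set of quantiles. A designer who does not control tie-breaking would instead want \emph{unique implementation}, where each posterior has only one quantile. \citet[Theorem 1]{KW} prove that the uniquely implementable distributions are dense when the prior has a positive density, and they pose the characterization of these distributions as an open problem.

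We solve this problem for every prior and any number of quantiles. For example, let the state be uniform on $[0,1]$, and let $m$ and $M$ be the lowest and highest points in the support of a distribution $H$. Then $H$ is a uniquely implementable distribution of posterior medians iff
\[
H(y)<2y\ \text{ for all }y>m\qquad\text{and}\qquad H(y^-)>2y-1\ \text{ for all }y<M.
\]
Figure \ref{f:ex} illustrates these conditions. Every such $H$ is uniquely implemented by an arbitrarily small perturbation of quantile matching.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4]
\foreach \sh/\bb in {0/0.75,1.5/0.5}{
\begin{scope}[shift={(\sh,0)}]
\draw[->] (0,0)--(1.1,0) node[right]{$y$};
\draw[->] (0,0)--(0,1.1);
\draw[thick,red] (0,0)--(.5,1)--(1,1);
\draw[thick,blue] (0,0)--(.5,0)--(1,1);
\draw[very thick] (0,0)--(.25,0) (.25,.5)--(\bb,.5) (\bb,1)--(1,1);
\draw[dotted] (.25,0)--(.25,.5) (\bb,.5)--(\bb,1);
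\fill (.25,.5) circle (.014);
\fill (\bb,1) circle (.014);
\node[red] at (.27,.75) {$\ol H$};
\node[blue] at (.73,.25) {$\ul H$};
\node[below] at (.25,0) {$\frac14$};
\node[below] at (.5,0) {$\frac12$};
\node[below] at (.75,0) {$\frac34$};
\node[below] at (1,0) {$1$};
\node[left] at (0,1) {$1$};
\end{scope}}
\end{tikzpicture}
\caption{Two implementable distributions of medians under a uniform prior. The left one, $(\delta_{1/4}+\delta_{3/4})/2$, is uniquely implementable, although it touches both bounds. The right one, $(\delta_{1/4}+\delta_{1/2})/2$, is not, because $H(y)=2y$ at $y=1/2>m$.}
\label{f:ex}
\end{figure}

To see why the conditions are needed, suppose that $H(y)=2y$ at some $y>m$. Each posterior with median at most $y$ must put probability at least $1/2$ on $[0,y]$. The prior has just enough mass for this, so each of them puts probability exactly $1/2$ there. Those whose median is strictly below $y$ then have $y$ as a second median. The substance of our result is the converse: for finitely many quantiles, an exhausted interval of states is the only thing that can force a tie. This can fail for infinitely many quantiles, where a sequence of nearly exhausted intervals may also force one. We show that there are no further obstructions.

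We also study optimization and matching. A designer with a continuous objective has no optimal experiment among those without ties, except when she can get her favorite outcome with probability one. With two or more quantiles, no single experiment can play the role of quantile matching, but a family of positively assortative experiments spans all implementable marginal distributions.

The closest papers are \citet{BD}, \citet{YZ}, \citet{KW}, and \citet{NV}. We compare our results with theirs after stating Theorem \ref{t:main}. Our main contribution is the exact criterion for unique implementation in Theorems \ref{t:main} and \ref{t:inf}.

\section{Uniquely Implementable Distributions of Posterior Quantiles}
\label{s:main}

This section characterizes the uniquely implementable joint distributions of finitely many posterior quantiles.

Let $\Theta=[\ul\theta,\ol\theta]$, with $\ul\theta<\ol\theta$, and fix an arbitrary prior $F\in\Delta(\Theta)$ with support $T$.\footnote{The characterizations are ordinal. They cover priors on $\R$ after an increasing homeomorphism from $[-\infty,\infty]$ to $\Theta$.} For a distribution $G$, we write $G(y)$ for its distribution function, $G(y^-)$ for the left limit, $G(J)$ for the probability of a set $J$, and $G^{-1}(u)=\inf\{y:G(y)\ge u\}$. The degenerate distribution at $y$ is $\delta_y$. Spaces of distributions carry the weak$^\star$ topology. An \emph{interval} is any non-empty subinterval of $\Theta$, whether open, closed, half-open, or degenerate. An \emph{experiment} is a distribution $\tau$ of posteriors $G\in\Delta(\Theta)$ with $\int G\,\df\tau(G)=F$. The set of $q$-quantiles of $G$ is
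\[
X_q(G)=\{y\in\Theta:G(y^-)\le q\le G(y)\}.
\]

Fix levels $0=q_0<q_1<\dots<q_k<q_{k+1}=1$, with $k\ge1$, and let $w_i=q_{i+1}-q_i$. A \emph{profile} is a vector $x\in\Theta^k$ with $x_1\le\dots\le x_k$. We set $x_0=\ul\theta$ and $x_{k+1}=\ol\theta$. Say that $x$ is a \emph{profile of $G$} if $x_i\in X_{q_i}(G)$ for $i=1,\dots,k$, and that $G$ is \emph{tie-free} if each of these sets is a singleton.

An experiment $\tau$ \emph{implements} a distribution $H$ of profiles if there is a random pair $(G,x)$, with marginals $\tau$ and $H$, such that $x$ is almost surely a profile of $G$. It \emph{uniquely implements} $H$ if, in addition, $G$ is almost surely tie-free. Let $\HH$ and $\HH^\star$ denote the sets of implementable and uniquely implementable distributions.\footnote{Like \citet{YZ}, we allow ties to be broken at random. This has no bearing on $\HH^\star$.}

A posterior with profile $x$ consists of $k+1$ pieces, where piece $i$ has mass $w_i$ and lies in $[x_i,x_{i+1}]$. The \emph{slack} of an interval $J$ is the prior mass left in $J$ after supplying the pieces that are confined to $J$:
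\begin{equation}\label{e:slack}
S(J)=F(J)-\sum_{i=0}^k w_i\,H\big(\{x:[x_i,x_{i+1}]\subset J\}\big).
\end{equation}
Call $J$ \emph{tight} if $S(J)=0$. Say that $J$ \emph{traps} a profile $x$ if, for some $i\in\{1,\dots,k\}$, we have $x_i\in J$ and either
\[
x_i<\sup J\ \text{ and }\ x_{i+1}\notin J,\qquad\text{or}\qquad x_i>\inf J\ \text{ and }\ x_{i-1}\notin J.
\]
That is, $J$ contains a quantile and the states immediately to one side of it, but not the next quantile on that side.

\begin{theorem}\label{t:main}
For every prior and every $k$, the following hold:
\begin{enumerate}
\item $H\in\HH$ iff $S(J)\ge0$ for every interval $J$. It suffices to check closed intervals.
\item $H\in\HH^\star$ iff $H\in\HH$ and $S(J)>0$ for every interval $J$ that traps $x$ with positive $H$-probability.
\item If $\tau$ implements $H\in\HH^\star$, then, for each $t\in(0,1)$, $H$ is uniquely implemented by an experiment obtained from $\tau$ by moving each posterior by at most $t$ in total variation.
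\item The closure of $\HH^\star$ is $\{H\in\HH:H(T^k)=1\}$. In particular, $\HH^\star$ is dense in $\HH$ iff $T$ is an interval.
\end{enumerate}
\end{theorem}

For one quantile, part (2) gives the following answer to the question of \citet{KW}.

\begin{corollary}\label{c:one}
Let $k=1$ and $q=q_1$, and let $m$ and $M$ be the minimum and maximum of the support of $H\in\Delta(\Theta)$. Then $H\in\HH^\star$ iff
\begin{enumerate}
\item[(a)] $qH(y)<F(y)$ and $qH(y^-)<F(y^-)$ for all $y\in(m,\ol\theta]$;
\item[(b)] $F(y)<q+(1-q)H(y)$ and $F(y^-)<q+(1-q)H(y^-)$ for all $y\in[\ul\theta,M)$;
\item[(c)] $H(J)=0$ for every non-degenerate interval $J$ with $F(J)=0$.
\end{enumerate}
\end{corollary}

The intuition for part (2) is as follows. The quantile $x_i$ is unique exactly when the pieces on both sides of it have $x_i$ in their supports. If $J$ traps $x$, then one of these pieces must use some states in $J$, even though it is not confined to $J$. A tight interval has no such states to spare.

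For sufficiency, we break ties by moving a little of each piece toward the adjacent quantile. The difficulty is that a continuum of constraints must be preserved, and their slack need not be bounded away from zero. The key observation is that, under the condition in part (2), a tight interval that contains a quantile must begin and end at coordinates of the same profile. Only countably many intervals can do this with positive probability. Once we set aside profiles that narrowly miss the endpoints of these intervals, the relevant slack is bounded away from zero, and some ties can be broken. A countable mixture of such modifications breaks all of them.

Theorem \ref{t:main} has several antecedents. For $k=1$, part (1) reads $\ul H\le H\le\ol H$, where $\ul H=\max\{0,(F-q)/(1-q)\}$ and $\ol H=\min\{F/q,1\}$. This is the result of \citet{YZ} and \citet{KW}. \citet{NV} use a generalization of Gale's demand theorem to characterize feasible distributions over posteriors with prescribed properties, such as given quartiles. Part (1) is a statement of this kind. We derive it from the selection theorem of \citet{Artstein} and regard it as an application of known methods.

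On unique implementation, \citet{BD} obtain a characterization by strict inequalities for medians that are sorted into finitely many bins. In the general setting, \citet{YZ} and \citet{KW} construct dense subsets of $\HH^\star$ for one quantile. Part (2) identifies the whole set. Parts (3) and (4) build on the idea, used by \citeauthor{KW}, of perturbing each posterior in favor of the selected quantile. Their perturbation of quantile matching misses some elements of $\HH^\star$, such as $\delta_{1/2}$ in the uniform-median case, while the one in part (3) reaches all of them. Part (4) replaces their positive-density assumption with a necessary and sufficient condition.

\section{Optimal Distributions without Ties}

This section asks when a designer who cannot break ties has an optimal experiment. Let $V$ be a continuous function of the profile. Her \emph{first-best value} $\ol V$ is the maximum of $V$ over profiles in $T^k$.

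\begin{theorem}\label{t:opt}
A distribution $H\in\HH^\star$ maximizes $\int V\df H$ on $\HH^\star$ iff $V(x)=\ol V$ for $H$-almost all $x$.
\end{theorem}

When $T$ is an interval, the supremum of $\int V\df H$ on $\HH^\star$ equals its maximum on $\HH$, by Theorem \ref{t:main}(4). Theorem \ref{t:opt} adds that the supremum is never attained if it is below $\ol V$.

The reason is that a tie-free posterior has mass on both sides of each quantile and arbitrarily close to it. This mass can be split off to form a posterior whose quantiles barely move when it absorbs arbitrary other states. The designer can therefore induce a nearly ideal profile a little more often, and dispose of the leftover states at almost no cost. The result is in the spirit of the observation of \citet{KG} that optimal persuasion tends to leave the receiver indifferent.

\section{Matching with Several Quantiles}

For one quantile, \citet{KW} show that a single positively assortative experiment implements all of $\HH$. We now determine how much of this survives with several quantiles.

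Given distributions $F_0\ge\dots\ge F_k$ with $\sum_iw_iF_i=F$, the associated \emph{matching experiment} draws $p$ uniformly from $(0,1)$ and induces the posterior $\sum_iw_i\delta_{F_i^{-1}(p)}$. Quantile matching is the case where $k=1$ and $F_0=\ol H$. Given distributions $H_1\ge\dots\ge H_k$ on $\Theta$, let $H^\uparrow$ be the distribution of $(H_1^{-1}(p),\dots,H_k^{-1}(p))$.

\begin{theorem}\label{t:match}
The following hold:
\begin{enumerate}
\item $H_1,\dots,H_k$ are the marginals of an element of $\HH$ iff $H^\uparrow\in\HH$. They are the marginals of an element of $\HH^\star$ iff $H^\uparrow\in\HH^\star$.
\item If $H^\uparrow\in\HH$, then $H^\uparrow$ is implemented by a matching experiment.
\item If $k\ge2$ and $F$ is non-degenerate, then no countable family of experiments implements all implementable lists of marginals.
\end{enumerate}
\end{theorem}

Thus, Theorem \ref{t:main} also applies when only the marginals are specified. For example, with $H_0=\delta_{\ul\theta}$ and $H_{k+1}=\delta_{\ol\theta}$, the list $H_1\ge\dots\ge H_k$ is implementable iff
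\[
\sum_{i=0}^kw_i\max\{H_{i+1}(b)-H_i(a^-),0\}\le F(b)-F(a^-),\quad\text{for all $a\le b$ in $\Theta$}.
\]

\section{Arbitrary Collections of Quantiles}
\label{s:inf}

This section allows any non-empty set of levels $Q\subset(0,1)$. A profile is now a non-decreasing map $q\mapsto x_q$ from $Q$ to $\Theta$. A random profile $x$ is \emph{implementable} if there is a random posterior $G$, possibly on an enlarged probability space, such that $\E G=F$ and, almost surely, $x_q\in X_q(G)$ for all $q\in Q$. It is \emph{uniquely implementable} if we can also require that $X_q(G)=\{x_q\}$ for all $q\in Q$.

For $u\in(0,1)$, let
\[
\ell_u=\sup\{x_q:q\in Q,\ q<u\}\quad\text{and}\quad r_u=\inf\{x_q:q\in Q,\ q>u\},
\]
with $\sup\emptyset=\ul\theta$ and $\inf\emptyset=\ol\theta$. Define
\[
d_x(J)=\int_0^1\1\{[\ell_u,r_u]\subset J\}\,\df u\quad\text{and}\quad S(J)=F(J)-\E\,d_x(J).
\]
For $\varepsilon>0$, say that $J$ \emph{$\varepsilon$-traps $x$ at $q$} if either
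\[
[x_q,x_q+\varepsilon]\subset J\ \text{ and }\ r_q\notin J,\qquad\text{or}\qquad[x_q-\varepsilon,x_q]\subset J\ \text{ and }\ \ell_q\notin J.
\]
When $Q$ is finite, $S$ agrees with \eqref{e:slack}, and $J$ traps $x$ iff it $\varepsilon$-traps $x$ at $q$ for some $\varepsilon$ and $q$.

\begin{theorem}\label{t:inf}
For every prior and every $Q$, a random profile $x$ is implementable iff $S(J)\ge0$ for every interval $J$. It is uniquely implementable iff, in addition,
\begin{enumerate}
\item[(a)] $q\mapsto x_q$ is almost surely continuous on $Q$; and
\item[(b)] for each $q\in Q$, each $\varepsilon>0$, and each sequence of intervals with $\sum_nS(J_n)<\infty$, there are almost surely only finitely many $n$ such that $J_n$ $\varepsilon$-traps $x$ at $q$.
\end{enumerate}
\end{theorem}

Restricting (b) to constant sequences gives the condition in Theorem \ref{t:main}(2). The following example shows that this weaker condition does not suffice in general, even if $Q$ is discrete and the prior has a positive density.

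Let $\Theta=[-1,1]$ and $Q=\{1/n,\,1-1/n:n\ge3\}$. Let $s$ be uniform on $(0,1)$, and set $x_q=-s$ for $q\le1/3$ and $x_q=s$ for $q\ge2/3$. Fix a closed, nowhere dense set $D\subset(0,1)$ of positive Lebesgue measure, and let $\alpha=1/3$ on $D$ and $\alpha=1/2$ elsewhere. Let
\[
G_s=\alpha(s)\delta_{-s}+(1-\alpha(s))\delta_s\quad\text{and}\quad F=\int_0^1G_s\,\df s.
\]
The density of $F$ lies between $1/3$ and $2/3$, and $G_s$ implements $x$.

No tight interval traps $x$ with positive probability. Indeed, $J$ can trap $x$ only if it contains exactly one of $-s$ and $s$. The set of such $s$ is a finite union of intervals. If it has positive measure, then so does its part outside $D$, where $G_s(J)-d_x(J)=1/2-1/3$. Since $G_s(J)\ge d_x(J)$ for all $s$, it follows that $S(J)>0$.

Nevertheless, $x$ is not uniquely implementable. Let $G$ implement $x$, and draw $\theta$ from $G$. Since $Q$ accumulates at $0$ and $1$, we have $|\theta|\le s$. Both sides are uniformly distributed, so $|\theta|=s$ almost surely. The prior then determines the distribution of $\theta$ given $s$, which must be $G_s$. Hence $\E[G(0)\mid s]=1/3$ for almost all $s\in D$. As $G(0)\ge1/3$ almost surely, both $-s$ and $0$ are $1/3$-quantiles of $G$ almost surely on the event $s\in D$.

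\section{Discussion}

Our results bear on forecasting and districting. Forecasters are often asked for several quantiles, such as the endpoints of a credible interval. Theorem \ref{t:main} is an exact test of whether a population of such reports is consistent with Bayesian updating from a common prior. The test is stronger than checking each quantile separately. With a uniform prior, for instance, both quartiles can lie in a given interval of length $L$ with probability at most $2L$. Parts (1) and (2) together identify the data that can be rationalized only if a positive share of forecasters is indifferent between reports.

In the gerrymandering model, a posterior is a district, and its quantiles are its pivotal voters under majority and supermajority rules. A tie means that the district is divided into two separated blocs exactly at the voting threshold. By Theorem \ref{t:opt}, if the population has full support and the designer has a continuous objective and cannot attain her first best, then every optimal map contains a positive share of such districts.

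We leave open the question of exactly which infinite sets of levels allow condition (b) of Theorem \ref{t:inf} to be checked one interval at a time.

\section{Proofs}

We begin with three lemmas, in which $Q$ is finite or countable, $H$ is the distribution of $x$, and the notation is that of Section \ref{s:inf}. We repeatedly use the fact that
\begin{equation}\label{e:unique}
X_q(G)=\{x_q\}\iff G(y)<q<G(y')\ \text{ whenever }y<x_q<y'.
\end{equation}
A mixture of posteriors with a common profile $x$ again has profile $x$. By \eqref{e:unique}, it is tie-free if it gives positive weight to tie-free posteriors.

A \emph{plan} for $H$ is a measurable family $\mathbf G=(G^x)$ such that $\int G^x\df H(x)=F$ and $x$ is a profile of $G^x$ for $H$-almost all $x$. Given an implementation $(G,x)$, the conditional expectation $G^x=\E[G\mid x]$ is a plan. Hence $H\in\HH$ iff $H$ has a plan, and $H\in\HH^\star$ iff $H$ has a plan that is tie-free for almost all $x$. All definitions are invariant under the \emph{reflection} $\theta\mapsto-\theta$, $q\mapsto1-q$.

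\begin{lemma}\label{l:select}
Let $B$ be a random closed interval with $\Pr(B\subset J)\le F(J)$ for every closed interval $J$. Then, on an enlarged probability space, there is a random variable $\theta$ with distribution $F$ such that $\theta\in B$ almost surely.
\end{lemma}

\begin{proof}
By the selection theorem of \citet[Theorem 2.1]{Artstein}, the conclusion holds for any random non-empty compact set $B\subset\Theta$ such that $\Pr(B\subset U)\le F(U)$ for all relatively open $U\subset\Theta$. Our hypothesis extends to all intervals, since each is an increasing union of closed intervals. An open set $U$ has countably many components, and the interval $B$ lies in $U$ iff it lies in one of them. Summing over the components gives the required inequality.
\end{proof}

\begin{lemma}\label{l:slack}
If $S\ge0$ on closed intervals, then $H$ has a plan. Conversely, for any plan and any interval $J$,
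\begin{equation}\label{e:identity}
S(J)=\int\big(G^x(J)-d_x(J)\big)\df H(x).
\end{equation}
For almost all $x$, the integrand is non-negative, and if $J$ $\varepsilon$-traps $x$ at $q$, it is at least
\[
g_{q,\varepsilon}(x)=\min\{G^x(x_q+\varepsilon)-q,\ q-G^x(x_q-\varepsilon)\}.
\]
\end{lemma}

\begin{proof}
Draw $x$ from $H$ and, independently, $u$ uniformly from $(0,1)$. Apply Lemma \ref{l:select} to $B=[\ell_u,r_u]$, and let $G^x$ be the distribution of $\theta$ given $x$. We have $\theta\le x_q$ when $u<q$, and $\theta\ge x_q$ when $u>q$. Hence $x_q\in X_q(G^x)$, and $(G^x)$ is a plan.

Equation \eqref{e:identity} is immediate. Suppose that $x$ is a profile of $G$. Then $G^{-1}(u)\in[\ell_u,r_u]$ for all $u$. So $G(J)-d_x(J)$ is the Lebesgue measure of the set of $u$ such that $G^{-1}(u)\in J$ and $[\ell_u,r_u]\not\subset J$. If $[x_q,x_q+\varepsilon]\subset J$ and $r_q\notin J$, this set contains every $u\in(q,G(x_q+\varepsilon))$, because then $G^{-1}(u)\in[x_q,x_q+\varepsilon]$ and $r_u\ge r_q$. Likewise, if $[x_q-\varepsilon,x_q]\subset J$ and $\ell_q\notin J$, it contains every $u\in(G(x_q-\varepsilon),q)$.
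\end{proof}

The next lemma shows that, if ties cannot be avoided, then there is a fixed set of profiles for which no mass can be moved toward the quantile. Its first step is an exhaustion argument in the manner of \citet{HS}.

\begin{lemma}\label{l:obstruct}
Suppose that $H\in\HH\setminus\HH^\star$ and that $x$ is almost surely continuous on $Q$. Then, possibly after reflection, there are $q\in Q$, $c\in\Theta$, and a measurable set $E\subset\{x:x_q<c\le r_q\}$ with $H(E)>0$ that have the following property. Let $E_J=\{x\in E:x_q\in J,\ r_q\notin J\}$. If a measurable function $e:E\to[0,1]$ satisfies
\begin{equation}\label{e:pack}
\int_{E_J}e\,\df H\le S(J),\quad\text{for all closed intervals $J$ containing $c$},
\end{equation}
then $e=0$ almost everywhere.
\end{lemma}

\begin{proof}
For a plan $\mathbf G$, a level $q\in Q$, and a rational $c$, let
\[
N_{q,c}(\mathbf G)=\{x:x_q<c,\ G^x(c)=q\}.
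\]
Every plan has $G^x(c)\ge q$ almost everywhere on $\{x_q<c\}$. So a countable mixture of plans $\mathbf G_n$ with positive weights is a plan whose set $N_{q,c}$ is $\bigcap_nN_{q,c}(\mathbf G_n)$, up to a null set. For each of the countably many pairs $(q,c)$, take a sequence of plans along which $H(N_{q,c})$ tends to its infimum. Let $\hat{\mathbf G}$ mix all these plans with positive weights. Then $\hat{\mathbf G}$ attains every infimum. Consequently,
\begin{equation}\label{e:minimal}
N_{q,c}(\hat{\mathbf G})\subset N_{q,c}(\mathbf G)\ \text{ up to a null set, for every plan }\mathbf G,
\end{equation}
since otherwise the average of $\mathbf G$ and $\hat{\mathbf G}$ would do better.

If all the sets $N_{q,c}(\hat{\mathbf G})$ are null, then almost surely $\hat G^x(y)>q$ for all $q\in Q$ and $y>x_q$. If the same happens in the reflected problem, we obtain a second plan with $G^x(y)<q$ for all $q\in Q$ and $y<x_q$. The average of the two plans is then tie-free, contradicting $H\notin\HH^\star$. So, after reflection if necessary, some $E=N_{q,c}(\hat{\mathbf G})$ has positive measure.

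Discard from $E$ the null set where $x$ is discontinuous or is not a profile of $\hat G^x$. For $x\in E$, the equality $\hat G^x(c)=q$ gives $c<\ol\theta$ and $c<x_{q'}$ for all levels $q'>q$. Hence $x_q<c\le r_q$. By continuity, $q$ is not a limit of higher levels, so $(q,q+w)\cap Q=\emptyset$ for some $w\in(0,1-q)$. For $u\in(q,q+w)$, we then have $[\ell_u,r_u]=[x_q,r_q]$.

Now let $e$ satisfy \eqref{e:pack}. In the proof of Lemma \ref{l:slack}, shrink $B$ from $[x_q,r_q]$ to $[x_q,c]$ whenever $x\in E$ and $q<u<q+we(x)$. For a closed interval $J$, this leaves $\Pr(B\subset J)$ unchanged if $c\notin J$, and raises it by $w\int_{E_J}e\,\df H\le S(J)$ if $c\in J$. So Lemma \ref{l:select} still applies. It yields a plan with $G^x(c)\ge q+we(x)$ almost everywhere on $E$. By \eqref{e:minimal}, $e=0$ almost everywhere.
\end{proof}

The last lemma concerns finite $Q$. Distances between profiles are measured in the maximum norm. Call a profile $z$ \emph{regular} if it is the profile of a tie-free posterior $K_z$ such that $K_z\le CF$, as measures, for some constant $C$.

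\begin{lemma}\label{l:regular}
The regular profiles form a dense subset of the profiles in $T^k$.
\end{lemma}

\begin{proof}
A unique quantile lies in the support of the posterior, so regular profiles lie in $T^k$. Fix a profile $x\in T^k$ and $\varepsilon>0$. For each $i$, independently draw a point from $F$ conditional on $(x_i-\varepsilon,x_i+\varepsilon)$. Sort these points into a profile $z$, which is within $\varepsilon$ of $x$.

There are countably many maximal non-degenerate $F$-null intervals, so almost surely none of $z_1,\dots,z_k$ lies in a non-degenerate $F$-null interval. Also, almost surely, an equality $z_i=z_{i+1}$ with $0\le i\le k$ occurs only at an atom of $F$. For such $z$, every $[z_i,z_{i+1}]$ has positive prior probability. Moreover, for $1\le i\le k$, the point $z_i$ is in the supports of both $F(\cdot\mid[z_{i-1},z_i])$ and $F(\cdot\mid[z_i,z_{i+1}])$. By \eqref{e:unique}, we can take $K_z=\sum_{i=0}^kw_iF(\cdot\mid[z_i,z_{i+1}])$.
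\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (1) follows from Lemma \ref{l:slack}. So does necessity in part (2): a tie-free plan has $g_{q,\varepsilon}(x)>0$ for all $q$ and $\varepsilon$, so the integrand in \eqref{e:identity} is positive for almost every $x$ that $J$ traps.

For sufficiency in part (2), suppose that $H\in\HH$ and that each tight interval traps $x$ with probability zero. Let $A$ be the countable set consisting of $\ul\theta$, $\ol\theta$, and the atoms of the marginals of $H$.

We first claim that, if $J$ is tight and $H(x_i\in J)>0$ for some $i\in\{1,\dots,k\}$, then both endpoints of $J$ are in $A$. Suppose that $\inf J\notin A$, so that $x_0\notin J$. When $x_i\in J$, let $j$ be the least index with $x_j\in J$. Then $1\le j\le k$ and $x_{j-1}\notin J$. Almost surely no coordinate of $x$ equals $\inf J$, so $x_j>\inf J$. Thus $J$ traps $x$ with positive probability, a contradiction. The argument for $\sup J$ is symmetric.

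Now suppose that $H\notin\HH^\star$, and take $q=q_i$, $c$, and $E$ from Lemma \ref{l:obstruct}. Here $r_q=x_{i+1}$. Let $c'$ be the smallest median of $x_i$ conditional on $E$. Then $c'<c$, the set $E_1=E\cap\{x_i\le c'\}$ has positive measure, and $H(x_i\in[c',c])>0$. For each $a\in A$, choose a punctured neighborhood $U_a=\{y:0<|y-a|<\rho_a\}$, with $\rho_a>0$ so small that
\[
\sum_{a\in A}H(x_i\in U_a\text{ or }x_{i+1}\in U_a)<H(E_1).
\]
Remove from $E_1$ every profile with $x_i$ or $x_{i+1}$ in $\bigcup_aU_a$. Also remove every profile trapped by a tight interval with both endpoints in $A$. The latter profiles form a null set, because there are countably many such intervals. The remaining set $E'$ has positive measure. Let
\[
\sigma=\inf\{S(J):\text{$J$ is a closed interval, $c\in J$, and $E_J\cap E'\ne\emptyset$}\}.
\]

We show that $\sigma>0$. Otherwise, there are intervals $J_n=[a_n,b_n]$ containing $c$, and profiles $x^n\in E'$, such that $x_i^n\in J_n$, $x^n_{i+1}\notin J_n$, and $S(J_n)\to0$. Each $J_n$ contains $[c',c]$. Passing to a subsequence, we may assume that $a_n$ and $b_n$ are monotone, with limits $a$ and $b$. Then the indicator of $J_n$ converges at every point to the indicator of an interval $J\supset[c',c]$ with endpoints $a$ and $b$, which need not be closed. A closed interval lies in $J_n$ iff both of its endpoints do, so dominated convergence in \eqref{e:slack} gives $S(J)=0$. By the claim, $a,b\in A$.

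For large $n$, we have $|a_n-a|<\rho_a$ and $|b_n-b|<\rho_b$, and the indicators of $J_n$ and $J$ agree at $a$ and at $b$. So $J_n$ and $J$ differ only within $U_a\cup U_b$. Since $x^n\in E'$, it follows that $x_i^n\in J$ and $x_{i+1}^n\notin J$. Also, $x_i^n<c\le\sup J$. Thus $J$ traps $x^n$, contrary to the definition of $E'$.

Therefore $\sigma\in(0,1]$, and $e=\sigma\1_{E'}$ satisfies \eqref{e:pack}. This contradicts Lemma \ref{l:obstruct} and proves part (2).

For part (3), let $(G,x)$ be an implementation of $H$ by $\tau$, and let $(G^x)$ be a tie-free plan. The posterior $(1-t)G+tG^x$ is tie-free, has profile $x$, and has expectation $F$.

For part (4), note that $H\mapsto S(J)$ is upper semi-continuous when $J$ is relatively open. Non-negativity of $S$ on such intervals implies non-negativity on closed intervals, by taking decreasing limits. So $\HH$ is closed. Almost every posterior is supported in $T$, and its unique quantiles lie in its support. Hence $\HH^\star$ is contained in the closed set $\{H\in\HH:H(T^k)=1\}$.

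Conversely, take $H$ in this set, a plan $(G^x)$, and $\varepsilon>0$. By Lemma \ref{l:regular} and compactness, there is a measurable map $z$, with finitely many values, that sends each profile $x\in T^k$ to a regular profile $z(x)$ within $\varepsilon$ of $x$. Choose $C$ with $K_{z(x)}\le CF$ for all $x$, and let
\[
G_t^x=(1-t)G^x+tK_{z(x)},\quad\text{for }t\in(0,1).
\]
By \eqref{e:unique}, every $q_i$-quantile of $G^x_t$ lies weakly between $x_i$ and $z_i(x)$. If there are two such quantiles, then $G_t^x(c)=q_i$ for some rational $c\ne z_i(x)$. Since $K_{z(x)}(c)\ne q_i$, this equation holds for at most one $t$. So, for each $x$, the posterior $G_t^x$ is tie-free for all but countably many $t$. By Fubini's theorem, there is $t<\varepsilon/C$ such that $G_t^x$ is tie-free for almost all $x$.

Since $\int G_t^x\df H\le(1+Ct)F$, there is an experiment that induces $G^x_t$, with $x$ drawn from $H$, with total probability $1/(1+Ct)$, and fully reveals the remaining states. Its posteriors are tie-free. With probability at least $1-\varepsilon$, its profile is within $\varepsilon$ of a draw from $H$. Letting $\varepsilon\to0$ shows that $H$ is in the closure of $\HH^\star$.

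Finally, if $T$ is an interval, then all quantiles of a posterior supported in $T$ lie in $T$, so the closure is $\HH$. Otherwise, take $y\notin T$ with $0<F(y)<1$. The posterior $q_1F(\cdot\mid\theta<y)+(1-q_1)F(\cdot\mid\theta>y)$ has $y$ as a $q_1$-quantile. It is bounded by a multiple of $F$, so it can be induced with positive probability. Hence some $H\in\HH$ has $H(T^k)<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one}]
The interval $\Theta$ is tight and traps no profile. If $J$ contains $\ul\theta$ but not $\ol\theta$, then $S(J)=F(J)-qH(J)$, and $J$ traps $x$ iff $x<\sup J$. This has positive probability iff $\sup J>m$. So the strict inequalities of Theorem \ref{t:main}(2) for these intervals are (a), apart from the trivial inequality $qH(\ol\theta)<F(\ol\theta)$. Symmetrically, intervals containing $\ol\theta$ but not $\ul\theta$ give (b). If $J$ contains neither endpoint, then $S(J)=F(J)$, and $J$ traps $x$ iff $J$ is non-degenerate and contains $x$. This gives (c) for these intervals. For all other intervals, (c) follows from $S\ge0$.

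It remains to check that (a) and (b) imply $H\in\HH$. The inequality $qH(y)\le F(y)$ is trivial for $y<m$ and for $y=\ol\theta$, and otherwise follows from (a) and right-continuity. The inequality $F(y)\le q+(1-q)H(y)$ is trivial for $y\ge M$, and otherwise follows from (b). These inequalities and their left limits give $S\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:opt}]
Every element of $\HH^\star$ is supported in $T^k$, so sufficiency is clear. For necessity, let $H\in\HH^\star$ be optimal, with value $W$ and tie-free plan $(G^x)$. By Lemma \ref{l:regular}, it suffices to show that $V(z)\le W$ for each regular $z$. Choose $C>1$ with $K_z\le CF$, and let $R=(CF-K_z)/(C-1)\in\Delta(\Theta)$. Choose $x^\circ$ in the support of $H$ with $V(x^\circ)\ge W$. Let $\gamma=\frac14\min_iw_i$, and fix $\varepsilon>0$.

Since $G^x$ is tie-free, $(G^x)^{-1}$ is continuous at $q_1,\dots,q_k$. So there are $\eta\in(0,\gamma)$ and a set $N$ of profiles within $\varepsilon$ of $x^\circ$, with $H(N)>0$, such that
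\[
|(G^x)^{-1}(u)-x_i|\le\varepsilon,\quad\text{whenever $x\in N$, $1\le i\le k$, and $|u-q_i|\le\eta$}.
\]
Let $U$ be uniform on $(q_i,q_i+\eta)\cup(q_{i+1}-\eta,q_{i+1})$ with probability $w_i$, for $i=0,\dots,k$. For $x\in N$, let $P^x$ be the distribution of $(G^x)^{-1}(U)$. The density of $U$ is at most $1/\eta$, so $\eta P^x\le G^x$. Since $U$ gives each $(q_i,q_{i+1})$ its Lebesgue measure, subtracting a multiple of $P^x$ of mass at most $\eta$ from $G^x$ leaves, after normalization, a posterior with profile $x$. Moreover,
\[
P^x(x_i+\varepsilon)\ge q_i+2\gamma\quad\text{and}\quad P^x((x_i-\varepsilon)^-)\le q_i-2\gamma.
\]
So every profile of $(1-\gamma)P^x+\gamma R$ is within $\varepsilon$ of $x$, and hence within $2\varepsilon$ of $x^\circ$.

For small $t>0$, write $F=(1-Ct)F+tK_z+t(C-1)R$. Split the first term according to the plan $(G^x)$, and let the second term form the posterior $K_z$. From the posteriors with $x\in N$, withdraw multiples of $P^x$ of total mass $\mu=t(C-1)(1-\gamma)/\gamma$. This is possible when $t$ is so small that $\mu\le(1-Ct)\eta H(N)$. Combine the withdrawn mass with the third term to form the posteriors $(1-\gamma)P^x+\gamma R$, and select their smallest quantiles, which lie in $T$.

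Let $\omega$ be the maximum of $|V(x)-V(x^\circ)|$ over profiles within $2\varepsilon$ of $x^\circ$. The value of the new experiment is at least
\begin{gather*}
(1-Ct)W+tV(z)-\mu\big(V(x^\circ)+\omega\big)+\big(\mu+t(C-1)\big)\big(V(x^\circ)-\omega\big)\\
\ge W+t\Big(V(z)-W-\frac{2(C-1)}{\gamma}\,\omega\Big).
\end{gather*}
By Theorem \ref{t:main}(4), the new distribution of profiles is in the closure of $\HH^\star$, so its value is at most $W$. Thus $V(z)\le W+2(C-1)\omega/\gamma$. As $\varepsilon\to0$, we have $\omega\to0$, while $C$ and $\gamma$ stay fixed. Hence $V(z)\le W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:match}]
The ``if'' statements in part (1) are trivial. For the converses, let $(G,x)$ be an implementation in which $x_i$ has distribution $H_i$. Let $L_u$ be the distribution of $G^{-1}(u)$, and let $\phi(u,p)=L_u^{-1}(p)$, which is non-decreasing in each argument. Let $\tilde G_p$ be the distribution of $\phi(u,p)$ when $u$ is uniform. Then $\int_0^1\tilde G_p\,\df p=\int_0^1L_u\,\df u=F$.

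If $u<q_i<v$, then $G^{-1}(u)\le x_i\le G^{-1}(v)$. So $L_u\ge H_i\ge L_v$, and hence $\phi(u,p)\le H_i^{-1}(p)\le\phi(v,p)$. As this holds for all such $u$ and $v$, we obtain
\[
H_i^{-1}(p)\in X_{q_i}(\tilde G_p)\subset[\phi(u,p),\phi(v,p)].
\]
Thus $H^\uparrow\in\HH$. The length of the last interval, averaged over $p$, is $\E[G^{-1}(v)-G^{-1}(u)]$. If $G$ is almost surely tie-free, this tends to zero as $u,v\to q_i$. In that case, $\tilde G_p$ is tie-free for almost all $p$, so $H^\uparrow\in\HH^\star$.

For part (2), let $F_i=w_i^{-1}\int_{q_i}^{q_{i+1}}L_u\,\df u$. Then $\sum_iw_iF_i=F$ and $F_{i-1}\ge H_i\ge F_i$. So $H_i^{-1}(p)$ lies in $[F_{i-1}^{-1}(p),F_i^{-1}(p)]$, which is the set of $q_i$-quantiles of the posterior induced by the matching experiment at $p$.

For part (3), the intervals $(0,q_k)$ and $(q_1,1)$ overlap, so $F^{-1}$ is non-constant on one of them. By reflection, we may assume it is non-constant on $(0,q_k)$. For an experiment $\tau$, let $\Lambda_i(y)=\tau(G(y)\ge q_i)$. Any marginals implemented by $\tau$ satisfy $H_i\le\Lambda_i$. Integrating the inequality $\sum_{i=1}^kw_{i-1}\1\{G(y)\ge q_i\}\le\min\{G(y),q_k\}$ gives $\sum_{i=1}^kw_{i-1}\Lambda_i\le\min\{F,q_k\}$. So $\tau$ implements at most one list of marginals satisfying
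\begin{equation}\label{e:frontier}
\sum_{i=1}^kw_{i-1}H_i=\min\{F,q_k\},
\end{equation}
namely $(\Lambda_1,\dots,\Lambda_k)$. It remains to find uncountably many implementable lists satisfying \eqref{e:frontier}.

Let $F_{[u,v]}$ be the distribution of $F^{-1}(p)$ when $p$ is uniform on $(u,v)$. Any matching experiment with $F_k=F_{[q_k,1]}$ implements the list $H_i=F_{i-1}$, which satisfies \eqref{e:frontier}. One choice is $F_i=F_{[q_i,q_{i+1}]}$ for all $i<k$, and another is $F_i=F_{[0,q_k]}$ for all $i<k$. The two resulting distributions $H_1$ have different means, because $F^{-1}$ is monotone and non-constant on $(0,q_k)$. Convex combinations of the two choices give a continuum of lists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inf}]
Suppose first that $Q$ is countable. The statement about implementability follows from Lemma \ref{l:slack}.

For necessity of (a) and (b), let $(G^x)$ be a tie-free plan. If $y>x_q$, then $G^x(y)>q$, and $x_{q'}\le y$ for all levels $q'<G^x(y)$. So $x$ is right-continuous on $Q$, and, by symmetry, left-continuous. Next, by Lemma \ref{l:slack},
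\[
\int g_{q,\varepsilon}(x)\sum_n\1\{\text{$J_n$ $\varepsilon$-traps $x$ at $q$}\}\,\df H(x)\le\sum_nS(J_n).
\]
Since $g_{q,\varepsilon}>0$ almost surely, (b) follows.

For sufficiency, suppose that $H\in\HH\setminus\HH^\star$ and that (a) holds. We construct a sequence of intervals that violates (b).\footnote{This step resembles the theorem of \citet{Yan} on finding a positive weight that bounds a convex set of random variables. We pass from weighted to unweighted families of intervals by randomized rounding \citep{RT}.} Take $q$, $c$, and $E$ from Lemma \ref{l:obstruct}. The conclusion of that lemma is preserved when $E$ is replaced with a subset of positive measure. So we may assume that $x_q\le c-\varepsilon$ on $E$, for some $\varepsilon>0$. Then any interval $J$ containing $c$ $\varepsilon$-traps every $x\in E_J$ at $q$.

Fix $n\ge1$. The set of functions $e:E\to[0,1]$ with $\int_Ee\,\df H\ge2^{-n}$ is weakly compact in $L^2(E,H)$. Each constraint in \eqref{e:pack} is weakly closed, and no function in this set satisfies all of them. So there are finitely many closed intervals $I_j$ containing $c$ such that
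\[
\max\Big\{\int_Ee\,\df H:\ 0\le e\le1,\ \int_{E_{I_j}}e\,\df H\le S(I_j)\text{ for all }j\Big\}<2^{-n}.
\]
We may take $e$ to be constant on the cells of the partition generated by the sets $E_{I_j}$, so this is a finite linear program. By duality, there are multipliers $\lambda_j\ge0$ such that, with $f=\sum_j\lambda_j\1_{E_{I_j}}$,
\[
\sum_j\lambda_jS(I_j)+\int_E\max\{1-f,0\}\,\df H<2^{-n}.
\]
Keep each $I_j$ independently with probability $1-2^{-n\lambda_j}\le n\lambda_j$. The probability that a given $x\in E$ lies in $E_I$ for no kept interval $I$ is
\[
2^{-nf(x)}\le\max\{1-f(x),0\}+2^{-n},
\]
where the inequality follows from convexity when $f(x)\le1$ and is trivial otherwise. Taking expectations, we find that some realization $\mathcal J_n$ of the kept family satisfies
\[
\sum_{J\in\mathcal J_n}S(J)+H\Big(E\setminus\bigcup_{J\in\mathcal J_n}E_J\Big)\le(n+1)2^{-n}.
\]
List the members of $\mathcal J_1,\mathcal J_2,\dots$ in one sequence, keeping repetitions. Its total slack is finite. By the Borel--Cantelli lemma, almost every $x\in E$ is $\varepsilon$-trapped at $q$ by a member of $\mathcal J_n$ for all large $n$. This violates (b).

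Finally, let $Q$ be arbitrary. Let $Q_0$ consist of a countable dense subset of $Q$ and the countably many points of $Q$ that are isolated on at least one side. Each point of $Q\setminus Q_0$ is a limit of $Q_0$ from both sides. So restricting $x$ to $Q_0$ changes none of $\ell_u$, $r_u$, and $S$, and does not affect continuity at points of $Q_0$. If this restriction is a profile of $G$, then $X_q(G)=[\ell_q,r_q]$ for each $q\in Q\setminus Q_0$, and this interval contains $x_q$. Hence $x$ is implementable iff its restriction is. It is uniquely implementable iff its restriction is and, almost surely, $\ell_q=r_q$ for all $q\in Q\setminus Q_0$. The last condition is continuity at these levels, and it rules out trapping at them. The theorem for $Q$ therefore follows from the theorem for $Q_0$.
\end{proof}

\end{document}
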